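\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{Logarithmic stability in the identification of cavities and rigid inclusions in an elastic body by one dynamic measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cavity or a fixed rigid inclusion is to be located inside a non-homogeneous isotropic elastic body in $\R^n$, $n\ge2$. The data are one time-dependent boundary load and the displacement it produces on an arbitrary open portion of the boundary. We prove a constructive stability estimate with a single logarithm. Any nonzero smooth load can be used, the nature of the defect need not be known, and the observation time does not depend on the error. The main step shows that elastic waves vanish at most at a polynomial rate at a traction-free or clamped boundary.

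\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: Primary 35R30. Secondary 35B60, 35L53, 74J25.

\medskip
\noindent\textbf{Keywords}: Inverse problems, elastic waves, stability estimates, unique continuation, cavity, rigid inclusion.
\end{abstract}

\section{Introduction}

We study how stably a defect in an elastic body is determined by a single dynamic experiment. A load is applied to the surface of the body at rest, and the displacement is recorded on a patch of the surface for a fixed time. This is the setting of ultrasonic testing.

Let $\Omega\subset\R^n$ be the body, $D\Subset\Omega$ the defect and $\Omega_D=\Omega\setminus\overline D$. Denote by $\rho$ the density, by $\lambda,\mu$ the Lam\'e moduli, and by $S(u)=\lambda(\dv u)I+\mu(\nabla u+\nabla u^T)$ the stress. With dots standing for time derivatives, the displacement produced by a load $f$ solves
\begin{equation}\label{pb}
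\begin{cases}
\rho\ddot u=\dv S(u)&\text{in }\Omega_D\times\R,\\
S(u)\nu=f&\text{on }\partial\Omega\times\R,\\
S(u)\nu=0\ \text{ or }\ u=0&\text{on }\partial D\times\R,\\
u=0&\text{for }t\le0.
\end{cases}
\end{equation}
Each component of $D$ is either a cavity ($S(u)\nu=0$) or a fixed rigid inclusion ($u=0$). The question is the following.

\textit{Let $\Sigma\subset\partial\Omega$ be open, and let $u_1,u_2$ solve \eqref{pb} for $D=D_1,D_2$ with the same load. If
\begin{equation}\label{data}
\|u_1-u_2\|_{L^2(\Sigma\times(0,T))}\le\varepsilon,
\end{equation}
how large can the Hausdorff distance between $D_1$ and $D_2$ be?}

We prove that, for defects of class $C^{4,\alpha}$ and for $T$ larger than a constant times the geodesic diameter of the body,
\[
d_{\mathcal H}(\overline{D_1},\overline{D_2})\le C|\log\varepsilon|^{-\eta}.
\]
The precise statement is Theorem \ref{main}. In general the logarithm cannot be avoided (Remark \ref{opt}). We do not obtain the sharp observation time.

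For static elasticity, Morassi and Rosset proved log-log estimates for cavities and rigid inclusions \cite{MR1,MR2}. A single logarithm was reached for cavities in plane elasticity in \cite{MRV2}. For time-harmonic elastic waves, Rondi, Sincich and Sini \cite{RSS} proved a local log-log estimate for a rigid scatterer, and pointed to the lack of a unique continuation estimate at the boundary as the obstacle to a single logarithm. In the time domain, the results we know concern the scalar wave equation with a Dirichlet condition on the obstacle: see \cite{BPD} for uniqueness and Vessella \cite{V1} for logarithmic stability. We know of no earlier stability estimate for $D$ in \eqref{pb} from one measurement.

Our strategy is the one used by Morassi, Rosset and Vessella \cite{MRV1} for rigid inclusions in Kirchhoff--Love plates, which goes back to \cite{ABRV}. Continuation from the Cauchy data makes $u_1$ logarithmically small in $D_2\setminus D_1$. If $u_1$ vanishes at most polynomially at $\partial D_1$, that region must be logarithmically thin. For plates the polynomial rate comes from \cite{ARV}. For scalar waves, strong unique continuation is due to Lebeau \cite{Le}, and it was quantified, also at the boundary, in \cite{V2,SV}. Those proofs pass to one elliptic equation in $n+1$ variables and use a singular weight adapted to its metric. Elastic waves have two speeds, hence two metrics, and the boundary condition couples the two kinds of waves.

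We obtain the Finite Vanishing Rate at the Boundary (Proposition \ref{FVR}) by comparing two weaker estimates at one small scale $R$. The first ignores the boundary condition and bounds the wave from below by $\exp(-CR^{-11/10})$. The second uses a Carleman estimate in the space variables only, applied to about $R^{-8/7}$ time derivatives of the wave. It shows that a wave which vanishes too fast is smaller than $\exp(-cR^{-8/7})$ at scale $R$. Since $8/7>11/10$, this cannot happen.

Several tools are borrowed. The Gaussian transform in time is due to Robbiano \cite{Ro}, and its iteration with a decreasing parameter is in the spirit of \cite{BKL,LL}. The diagonal form of the elastic system is from \cite{EINT}. The function $x_n/|x|^2$ is one of the limiting Carleman weights of \cite{DKSU}, and convexified singular weights go back to \cite{H2}. Playing Gevrey regularity against exponential flatness recalls \cite{Ler}. The quantity $H$ in Lemma \ref{struct} is modelled on the Papkovich--Neuber representation.

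Section \ref{s2} contains the notation and the a priori information. In Section \ref{s3} we state the theorem and deduce it from three propositions, which are proved in Sections \ref{s4} and \ref{s5}.

\section{Notation}\label{s2}

We write $B_r(x)$ for open balls and $B_r=B_r(0)$. For a function of $(x,t)$ we set
\[
\|u\|_{E,t_1}=\sup_{t\le t_1}\|u(\cdot,t)\|_{L^2(E)}.
\]
We say that $\partial D$ is \emph{of class $C^{4,\alpha}$ with constants $r_0,M_0$} if, for each $P\in\partial D$, in suitable Cartesian coordinates centred at $P$ we have $D\cap B_{r_0}=\{x\in B_{r_0}:x_n<g(x')\}$, where $g(0)=0$, $\nabla g(0)=0$ and $\|g\|_{C^{4,\alpha}}\le M_0$. On $\partial\Omega$, $\nu$ is the outer unit normal. Near $\partial D$ we put $\delta=\dist(\cdot,D)$ and $\nu=\nabla\delta$, so that $\partial_\nu\nu=0$.

\subsection{A priori information}

\noindent\textit{i) The body and the defect.} The bounded domain $\Omega$ has smooth connected boundary, and $\Sigma\subset\partial\Omega$ is open and nonempty. We fix $r_0,M_0,\ell>0$ and $0<\alpha<1$. Any two points of $\partial\Omega$ are joined on $\partial\Omega$ by a path of length at most $\ell$. The class $\mathcal D$ consists of the nonempty open sets $D\subset\Omega$ such that
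\begin{itemize}
\item $\dist(D,\partial\Omega)\ge r_0$, and $\partial D$ is of class $C^{4,\alpha}$ with constants $r_0,M_0$;
\item any two points of $\Omega_D$ are joined in $\Omega_D$ by a path of length at most $\ell$.
\end{itemize}
Each component of $D$ carries one of the two conditions in \eqref{pb}.

\medskip\noindent\textit{ii) The load.} The field $f\in C^\infty(\partial\Omega\times\R;\R^n)$ vanishes for $t\le0$. The origin of time is chosen so that $f\not\equiv0$ on $\partial\Omega\times(0,t)$ for every $t>0$.

\medskip\noindent\textit{iii) The material.} We assume $\rho,\lambda,\mu\in C^\infty(\overline\Omega)$, with $\rho>0$, $\mu>0$ and $2\mu+n\lambda>0$ in $\overline\Omega$. In particular $\lambda+\mu>0$. The wave speeds are $c_s=\sqrt{\mu/\rho}$ and $c_p=\sqrt{(\lambda+2\mu)/\rho}$, and we put $c_-=\min c_s$, $c_+=\max c_p$.

\medskip
The \emph{a priori data} are $\Omega,\Sigma,r_0,M_0,\alpha,\ell,f,\rho,\lambda,\mu$ and $T$. The constants $C,c$, and the meaning of ``small'', depend only on them unless we say otherwise.

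We shall use two standard consequences of i).
\begin{itemize}
\item[(G1)] For small $h$, two points of $\Omega_D$ at distance at least $h$ from $\partial\Omega_D$ are joined by a path of length at most $\ell+Ch$ which keeps that distance. It suffices to project a path onto the parallel surface along the normals.
\item[(G2)] If $d=d_{\mathcal H}(\overline{D_1},\overline{D_2})$ is small, then $D_2$ is obtained from $D_1$ by moving each $x\in\partial D_1$ to $x+g(x)\nu(x)$, where $d\le\max|g|\le2d$ and $|\nabla g|\le C\sqrt d$. Indeed, the uniform exterior balls put the two boundaries within $2d$ of each other, and the curvature bound then controls the normals; compare \cite[Proposition 3.6]{ABRV}.
\end{itemize}

\subsection{Regularization in time}

By causality we may cut off $f$ after time $T$. The energy estimate then gives $\|\dot u(\cdot,t)\|_{L^2}\le C$ for all $t$. Let $\chi(t)=\exp(-(t(1-t))^{-10})$ on $(0,1)$ and $\chi=0$ elsewhere, so that $|\chi^{(j)}|\le C^{j+1}j!^{11/10}$. We replace $u$ and $f$ by the time convolutions $\chi*\dot u$ and $\chi*\dot f$. Problem \eqref{pb} is preserved, and so is \eqref{data}, up to a constant factor. Assumption ii) is preserved by Titchmarsh's convolution theorem.

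Now $\|\partial_t^ju(\cdot,t)\|_{L^2}\le C^{j+1}j!^{11/10}$. Applying the elliptic estimates of \cite{ADN} a fixed number of times to $\dv S(\partial_t^ju)=\rho\,\partial_t^{j+2}u$, we get
\begin{equation}\label{gev}
\sup_{t\in\R}\|\partial_t^ju(\cdot,t)\|_{C^{4,\alpha}(\overline{\Omega_D})}\le C^{j+1}j!^{11/10},\qquad j\ge0.
\end{equation}
Near $\partial\Omega$, derivatives of every order are bounded as well. From now on $u$ is this regularized solution.

Let $r$ be small, and let $E$ be either a ball of radius $r$ in $\Omega_D$ or a set $B_r(x_0)\setminus\overline D$ with $x_0\in\partial D$. Interpolating with \eqref{gev}, first in $t$ and then in $x$, we find $C_j,\gamma_j>0$ such that
\begin{equation}\label{interp}
\sup_{t\le t_1}\|\partial_t^ju(\cdot,t)\|_{C^4(\overline E)}\le C_jr^{-C_j}\|u\|_{E,t_1}^{\gamma_j}.
\end{equation}

\section{Statement and proof of the main result}\label{s3}

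\begin{theo}[Stability result]\label{main}
There is $K>0$, depending only on $n,c_-,c_+$, with the following property. Assume i)--iii) and let $T>K\ell$. Let $D_1,D_2\in\mathcal D$, and let the corresponding solutions of \eqref{pb} satisfy \eqref{data} with $0<\varepsilon<1/2$. Then
\[
d_{\mathcal H}(\overline{D_1},\overline{D_2})\le C|\log\varepsilon|^{-\eta},
\]
where $C,\eta>0$ depend only on the a priori data. The boundary conditions on $D_1$ and $D_2$ need not be the same.
\end{theo}

Lemma \ref{chain} below provides a constant $L=L(n,c_-,c_+)$, the time needed to propagate smallness over a unit length. We take $K=L(2+Lc_+)$. Since $T>K\ell$, we can fix $t_1$ such that
\begin{equation}\label{t1}
L\ell<t_1,\qquad t_1+L(\ell+c_+t_1)<T.
\end{equation}
The theorem rests on three propositions.

\begin{prop}[Continuation from Cauchy Data]\label{cauchy}
Under the hypotheses of Theorem \ref{main}, for small $\varepsilon$,
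\begin{equation}\label{loglog}
\|u_1\|_{D_2\setminus\overline{D_1},t_1}^2+\|u_2\|_{D_1\setminus\overline{D_2},t_1}^2\le\frac{C}{\log|\log\varepsilon|}.
\end{equation}
There are $d_0,\eta_0>0$ such that, if $d_{\mathcal H}(\overline{D_1},\overline{D_2})\le d_0$, the right-hand side can be replaced by $C|\log\varepsilon|^{-\eta_0}$.
\end{prop}

\begin{prop}[Propagation of Smallness]\label{LPS}
There are $r_1,C>0$ and $\Lambda\ge8$ such that, for every $D\in\mathcal D$:
\begin{itemize}
\item[(a)] if $r\le r_1$ and $B_{4r}(x)\subset\Omega_D$, then $\|u\|_{B_r(x),t_1}\ge\exp(-e^{C/r})$;
\item[(b)] if $x_0\in\partial D$ and $r=\Lambda^{-m}r_1$ for an integer $m\ge1$, then
\[
\|u\|_{B_{r/2}(x_0+r\nu),t_1}\ge\exp(-Cr^{-11/10}).
\]
\end{itemize}
\end{prop}

\begin{prop}[Finite Vanishing Rate at the Boundary]\label{FVR}
There are $c,m_0>0$ such that, for every $D\in\mathcal D$, $x_0\in\partial D$ and $0<r\le r_0$,
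\[
\|u\|_{B_r(x_0)\setminus\overline D,\,t_1}\ge c\,r^{m_0}.
\]
\end{prop}

Since $\chi*\dot u=\chi'*u$ is a causal convolution, the last estimate also holds for the solution before regularization.

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=d_{\mathcal H}(\overline{D_1},\overline{D_2})>0$. We may assume that $\varepsilon$ is small, and that $d_0$ is small enough for (G2) to apply.

Suppose that $d>d_0$. Up to exchanging the indices, some point of $\overline{D_2}$ has distance $d$ from $D_1$. By the regularity of $D_2$, there is a ball $B_{4r}(x)\subset D_2\setminus\overline{D_1}$ with $r=cd_0$. Proposition \ref{LPS}(a) then contradicts \eqref{loglog} for small $\varepsilon$. Hence $d\le d_0$.

Now consider a maximum point of $|g|$ in (G2). According to the sign of $g$ there, and up to exchanging the indices, we find $x_0\in\partial D_1$ with $B_{d/2}(x_0)\subset D_2$. Proposition \ref{FVR} and the second part of Proposition \ref{cauchy} give
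\[
c\,(d/2)^{m_0}\le\|u_1\|_{D_2\setminus\overline{D_1},t_1}\le C|\log\varepsilon|^{-\eta_0/2}.
\]
The theorem follows with $\eta=\eta_0/(2m_0)$.
\end{proof}

\begin{rem}\label{opt}
The counting argument of \cite{Ma,DR} shows that in general only the exponent $\eta$ can be improved. Let the coefficients be constant, let $f$ be of Gevrey class $2$ in time, and let $\mathcal D$ contain all small $C^{4,\alpha}$ perturbations of a spherical cavity. By the energy estimate and interior elliptic estimates, the solutions are uniformly of Gevrey class $2$ in $(x,t)$ on a fixed shell around these cavities, for $t\le T$. Their restrictions to the shell are therefore covered by $\exp(C|\log\varepsilon|^C)$ balls of radius $\varepsilon$ in $C^1$. On the other hand, there are $\exp(cd^{-(n-1)/(4+\alpha)})$ such cavities at mutual distance at least $d$. If $d=|\log\varepsilon|^{-\eta'}$ with $\eta'$ large, two of them have solutions in the same ball. Cutting off $u_1-u_2$ in the shell and using the energy estimate in $\Omega$, we obtain \eqref{data} with $C\varepsilon$.
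\end{rem}

\section{Proof of Propositions \ref{cauchy} and \ref{LPS}}\label{s4}

Extend the coefficients smoothly to a neighbourhood of $\overline\Omega$. Put $p=\dv u$, $\omega=\nabla u-\nabla u^T$ and $\mathcal U(u)=(u,p,\omega)$. The equation reads
\begin{equation}\label{lame}
\rho\ddot u=\mu\Delta u+(\lambda+\mu)\nabla p+p\nabla\lambda+(\nabla u+\nabla u^T)\nabla\mu.
\end{equation}
Divide by $\rho$, take the divergence and the curl, and use $\Delta u=\nabla p+\dv\omega$. As in \cite{EINT}, one finds that $U=\mathcal U(u)$ solves
\[
\mathcal LU:=\Delta U-A\ddot U+\sum_iA_i\partial_iU+A_0U=0.
\]
Here the matrices are smooth functions of $x$, and $A$ is diagonal with entries $c_s^{-2}$ or $c_p^{-2}$. Let $\mathcal P$ be the elliptic operator in the variables $(x,y)\in\R^{n+1}$ obtained from $\mathcal L$ by replacing $-\partial_t^2$ with $\partial_y^2$.

We use two triples of balls,
\[
\mathcal T=(B_1,B_2,B_3),\qquad
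\mathcal T'=\big(B_{1/(2\Lambda)}(e_n/\Lambda),\ B_{1/2}(e_n),\ B_1(e_n)\big).
\]
A \emph{copy of size $h$} of a triple is its image under a similarity of ratio $h$.

\begin{lem}\label{three}
There is $\Lambda\ge8$ and, for each of the two triples, there are $\theta\in(0,1)$ and $Y>0$ depending only on $n,c_\pm$, with
\[
\theta=4\Lambda^{-11/10}\quad\text{for }\mathcal T',
\]
such that the following holds. Let $(E_1,E_2,E_3)$ be a copy of small size $h$, let $I=(-Yh,Yh)$, and let $V\in W^{2,\infty}(E_3\times I)$ solve $\mathcal PV=F$. Then
\[
\sup_{E_2}|V(\cdot,0)|\le C\Big(\sup_{E_1\times I}|V|+\sup|F|\Big)^{\theta}\Big(\sup_{E_3\times I}|V|+\sup|F|\Big)^{1-\theta}.
\]
\end{lem}

\begin{proof}
Rescale to $h=1$. The principal part of each equation is then $O(h)$-close in $C^1$ to an operator $\Delta_x+a\partial_y^2$ with constant $a\in[c_+^{-2},c_-^{-2}]$.

We use H\"ormander's estimate \cite[Theorem 8.3.1]{H1} in the following form. Suppose that on a compact set $\nabla\Phi\ne0$ and
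\begin{equation}\label{hor}
\Phi''(\xi,\xi)+\Phi''(\nabla\Phi,\nabla\Phi)>0\quad\text{whenever }\xi\perp\nabla\Phi,\ |\xi|=|\nabla\Phi|.
\end{equation}
Then, for large $\tau$ and $V\in H^2$ supported in that set,
\[
\tau^{3/2}\|e^{\tau\Phi}V\|_{L^2}+\tau^{1/2}\|e^{\tau\Phi}\nabla V\|_{L^2}\le C\|e^{\tau\Phi}PV\|_{L^2}.
\]
This holds for $P=\Delta$, and uniformly for operators $P$ whose real coefficients are $C^1$-close to those of $\Delta$.

Let $E_0$ be the ball concentric with $E_1$ of half the radius. We look for a function $\phi(x)$ and numbers $0<\beta_0<\beta_1$ with these properties: $\mathcal K=\{\phi\ge\beta_0\}\setminus E_0$ is a compact subset of $E_3$; $\phi\ge\beta_1$ on $E_2\setminus E_1$; and on $\mathcal K$ we have $\nabla\phi\neq0$ and
\begin{equation}\label{hor2}
\phi''(\xi,\xi)+\phi''(\nabla\phi,\nabla\phi)>0\quad\text{whenever }\xi\perp\nabla\phi,\ |\xi|\le|\nabla\phi|.
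\end{equation}
For $\mathcal T$ take $\phi=e^{-3|x|}$, $\beta_0=e^{-15/2}$ and $\beta_1=e^{-6}$.

For $\mathcal T'$ let $\tilde x=x-e_n/\Lambda$ and $\phi_0=\tilde x_n/|\tilde x|^2$. A direct computation gives, for $\xi\perp\nabla\phi_0$,
\[
\phi_0''(\xi,\xi)=-\frac{2\tilde x_n}{|\tilde x|^4}|\xi|^2,\qquad
\phi_0''(\nabla\phi_0,\nabla\phi_0)=\frac{2\tilde x_n}{|\tilde x|^4}|\nabla\phi_0|^2.
\]
So $\phi=\phi_0^{21/20}$, an increasing strictly convex function of $\phi_0$, satisfies \eqref{hor2} where $\tilde x_n>0$. The set $\{\phi_0>\beta\}$ is the ball whose diameter joins $e_n/\Lambda$ to $(1/\Lambda+1/\beta)e_n$. Hence we can take $\beta_0=(4/7)^{21/20}$ and $\beta_1=(2/3)^{21/20}$. Moreover $\phi\le(4\Lambda)^{21/20}$ on $\mathcal K$.

Put $M=\max_{\mathcal K}\phi$ and $\Phi=\phi(x)-M(2y/Y)^2$. For $|y|\le Y$, the first two $y$-derivatives of $\Phi$ are $O(1/Y)$. By \eqref{hor2}, if $Y$ is large, $\Phi$ satisfies \eqref{hor} on $\mathcal K\times[-Y,Y]$ in the variables $(x,y/\sqrt a)$, for all the relevant $a$. The Carleman estimate therefore holds for each equation. After summing and absorbing the first order terms, it holds for $\mathcal P$.

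Let $\beta=(\beta_1-\beta_0)/3$. Apply the estimate to $V$ times a cutoff supported in $\{x\in\mathcal K,\ \Phi\ge\beta_0\}$ and equal to $1$ where $\Phi\ge\beta_0+\beta$ and $x$ is outside a compact subset of $E_1$. Note that $|y|\le Y/2$ on its support. Call $\mathcal A\le\mathcal M$ the two brackets in the statement. Using interior elliptic estimates we get
\[
\sup_{E_2}|V(\cdot,0)|\le C\big(e^{\tau M}\mathcal A+e^{-\tau\beta}\mathcal M\big)
\]
for all large $\tau$. Optimizing in $\tau$ gives the inequality with $\theta=\beta/(M+\beta)$, hence with every smaller $\theta$. For $\mathcal T'$ this exponent is at least $c\Lambda^{-21/20}$ with an absolute $c$, and this exceeds $4\Lambda^{-11/10}$ for large $\Lambda$.
\end{proof}

\begin{lem}\label{chain}
Let $(E_1^j,E_2^j,E_3^j)$, $1\le j\le m$, be copies of one of the two triples, with small sizes $h_j$, such that $h_{j+1}\ge\frac56h_j$ and $E_1^{j+1}\subset E_2^j$. Let $U\in W^{2,\infty}$ solve $\mathcal LU=F$ in $\bigcup_jE_3^j\times\R$, with $|U|,|\dot U|,|F|\le C_0$. Suppose that, for $t\le t_*$,
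\[
|U|\le C_0e^{-N}\ \text{ in }E_1^1,\qquad|F|\le C_0e^{-N}\ \text{ in }\textstyle\bigcup_jE_3^j .
\]
Then, with $L=2Y/\sqrt\theta$,
\[
|U|\le CC_0\big((\theta/4)^mN\big)^{-1/2}\quad\text{in }E_2^m,\quad\text{for }t\le t_*-L\sum_jh_j .
\]
\end{lem}

Outside the next proof, $L$ denotes this constant for $\mathcal T$, and $L'$ the one for $\mathcal T'$.

\begin{proof}
We may take $C_0=1$. For $\kappa>0$ and complex $z$ let
\[
U_\kappa(x,z)=\sqrt{\frac\kappa{2\pi}}\int_\R e^{-\kappa(z-s)^2/2}U(x,s)\,ds,\qquad U_\infty=U.
\]
For fixed $t$, the function $V(x,y)=U_\kappa(x,t+iy)$ solves $\mathcal PV=F_\kappa(x,t+iy)$. If $|W|\le1$ on $\R$ and $|W|\le e^{-N}$ for $s\le t+h$, then
\begin{equation}\label{gauss}
|W_\kappa(t+iy)|\le e^{\kappa y^2/2}\big(e^{-N}+e^{-\kappa h^2/2}\big).
\end{equation}

Put $N_j=(\theta/4)^jN$, $\kappa_0=\infty$, $\kappa_j=2N_{j-1}/(Lh_j)^2$ and $s_j=t_*-L(h_1+\dots+h_j)$. Then $\kappa_j\le\kappa_{j-1}/2$. We may assume that $N_m$ is large, since otherwise there is nothing to prove. We show by induction that $|U_{\kappa_j}|\le e^{-N_j}$ in $E_2^j$ for real $t\le s_j$.

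At step $j$ we know that $|U_{\kappa_{j-1}}|\le e^{-N_{j-1}}$ in $E_1^j$ for $t\le s_{j-1}$. We have $U_{\kappa_j}=(U_{\kappa_{j-1}})_\kappa$, where $1/\kappa=1/\kappa_j-1/\kappa_{j-1}$, so that $\kappa_j\le\kappa\le2\kappa_j$. For $|y|<Yh_j$ we have $\kappa_jy^2\le\theta N_{j-1}/2$. Let $t\le s_j$. By \eqref{gauss}, both $U_{\kappa_j}(\cdot,t+iy)$ in $E_1^j$ and $F_{\kappa_j}(\cdot,t+iy)$ in $E_3^j$ are bounded by $2e^{\theta N_{j-1}/2}e^{-N_{j-1}}$. In $E_3^j$ we have $|U_{\kappa_j}(\cdot,t+iy)|\le e^{\theta N_{j-1}/2}$. Lemma \ref{three} gives
\[
|U_{\kappa_j}(\cdot,t)|\le Ce^{-\theta N_{j-1}/2}=Ce^{-2N_j}\le e^{-N_j}\quad\text{in }E_2^j .
\]
To conclude, note that $|U-U_{\kappa_m}|\le\kappa_m^{-1/2}\le CN_m^{-1/2}$ for real $t$.
\end{proof}

In particular, consider a path of length $\ell'\le C$ whose $3h$-neighbourhood lies in the region where the equation holds. Using copies of $\mathcal T$ of size $h$ centred along the path, smallness $e^{-N}$ on the ball of radius $h$ at one end gives
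\begin{equation}\label{path}
|U|\le Ce^{C/h}N^{-1/2}\quad\text{for }t\le t_*-L(\ell'+2h)
\end{equation}
on the ball of radius $h$ at the other end.

\begin{proof}[Proof of Proposition \ref{LPS}]
(a) We prove this for any $t_1>L\ell$, with constants depending on $t_1$. Choose $P\in\partial\Omega$ and $0<t'<t_1-L\ell$ with $f(P,t')\ne0$. By the boundary condition and \eqref{gev}, $|\nabla u(\cdot,t')|\ge c$ near $P$. Hence $\sup|u(\cdot,t')|\ge cr$ on $B_r(P-4r\nu)$ for small $r$.

Suppose that $|\mathcal U(u)|\le e^{-N}$ in $B_r(x)$ for $t\le t_1$. Join $x$ to $P-4r\nu$ as in (G1). For small $r$ we have $t_1-L(\ell+Cr)\ge t'$, so \eqref{path} gives $cr\le Ce^{C/r}N^{-1/2}$. Thus $N\le e^{C/r}$ with a new $C$, and \eqref{interp} gives (a).

(b) Choose $r_1$ so small that $t_1'=t_1-2L'r_1>L\ell$ and $B_{r_1}(x_0+r_1\nu)\subset\Omega_D$. Suppose that $|\mathcal U(u)|\le e^{-N}$ in $B_{r/2}(x_0+r\nu)$ for $t\le t_1$. Apply Lemma \ref{chain} to the copies of $\mathcal T'$ of sizes $h_j=\Lambda^jr$, $1\le j\le m$, with $E_3^j=B_{h_j}(x_0+h_j\nu)$ tangent to $\partial D$ at $x_0$. Here $(\theta/4)^m=(r/r_1)^{11/10}$ and $\sum h_j\le2r_1$. Therefore
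\[
|u|\le C(r^{11/10}N)^{-1/2}\quad\text{in }B_{r_1/2}(x_0+r_1\nu),\quad\text{for }t\le t_1'.
\]
By (a) at time $t_1'$, the supremum of the left-hand side is at least $c$. Hence $N\le Cr^{-11/10}$, and \eqref{interp} gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
By symmetry it is enough to estimate $u_1$. Put $w=u_1-u_2$, $U=\mathcal U(w)$ and $N=\frac12|\log\varepsilon|$.

\medskip\noindent\emph{Step 1: crossing $\Sigma$.} Fix $P_0\in\Sigma$. By interpolation, each tangential or time derivative of $w$ is $O(\varepsilon^{1/2})$ on $\Sigma$ near $P_0$, for $t\le T$. The traction of $w$ vanishes and $\partial\Omega$ is noncharacteristic, so the same holds for all derivatives of order at most four.

Let $U^0$ be the first order Taylor polynomial of $U$ in the normal direction at $\partial\Omega$, multiplied by a cutoff with small support which equals $1$ near $P_0$. Extend $U-U^0$ by zero to the exterior of $\Omega$ near $P_0$. The extension is in $W^{2,\infty}$, and it solves $\mathcal L(U-U^0)=F$ with $F$ bounded and $|F|\le Ce^{-N}$ for $t\le T$. It vanishes in $B_h(P_0+h\nu)$ for small $h$. So Lemma \ref{chain} and \eqref{path} apply, with $t_*=T$, to chains which start from this ball and enter $\Omega$ through $P_0$. We shall combine them with the elementary bound
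\begin{equation}\label{dq}
(|\dot w|+|\nabla w|)(x,t)\le C\Big(h+h^{-1}\sup_{B_h(x)\times(-\infty,t]}|w|\Big).
\end{equation}

\medskip\noindent\emph{Step 2: an energy inequality.} Let
\[
e=\tfrac12\big(\rho|\dot u_1|^2+S(u_1):\nabla u_1\big),\qquad q_i=S(u_i)\dot u_i .
\]
Then $\dot e=\dv q_1$ and $|q_1|\le c_+e$. For either boundary condition, $q_i\cdot\nu=0$ on $\partial D_i$.

Put $\delta_*=\dist(\cdot,D_1\cup D_2)$, $G_h=\{x\in\overline\Omega:\delta_*>3h\}$ and $\zeta_h=\min\{1,(\delta_*/h-4)^+\}$. Let $\phi$ be locally Lipschitz in $G_h\times[0,t_1]$, with $0\le\phi\le1$, $\phi=1$ on $\partial\Omega$ and $c_+|\nabla\phi|\le\dot\phi$. The divergence theorem produces no boundary terms, and
\[
\frac d{dt}\int_{\Omega_{D_1}}(1-\zeta_h\phi)e
=\int\zeta_h(q_1\cdot\nabla\phi-e\dot\phi)+\int\phi\,q_1\cdot\nabla\zeta_h
\le\int\phi\,q_1\cdot\nabla\zeta_h .
\]
The strip $\{4h\le\delta_*\le5h\}$ has measure at most $Ch$. Almost everywhere in it, $\nabla\zeta_h=h^{-1}\nabla\dist(\cdot,D_i)$, where $D_i$ is the nearer defect. For this $i$ we have $|q_i\cdot\nabla\zeta_h|\le C$. Also $|q_1-q_2|\le C(|\dot w|+|\nabla w|)$. Since $\zeta_h=0$ in $D_2$, integrating in time gives
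\begin{equation}\label{energy}
\|u_1\|^2_{D_2\setminus\overline{D_1},t_1}\le C\Big(h+\sup_\Pi(|\dot w|+|\nabla w|)\Big),
\end{equation}
where $\Pi=\{(x,t):4h\le\delta_*\le5h,\ 0\le t\le t_1,\ \phi>0\}$.

\medskip\noindent\emph{Step 3: the log-log estimate.} Let $\varrho(x)\in[0,\infty]$ be the distance from $x$ to $\partial\Omega$ along paths in $G_h$. For a small fixed $\sigma>0$ take
\[
\phi=\min\big\{1,\ \big(1-(\varrho-c_+t)/\sigma\big)^+\big\},
\]
which is admissible. If $(x,t)\in\Pi$, then $\varrho(x)<c_+t_1+\sigma$. So $x$ is reached from $P_0+h\nu$ by a path of length at most $\ell+c_+t_1+\sigma+Ch$ to which \eqref{path} applies: enter through $P_0$, move parallel to $\partial\Omega$ at depth $3h$, and then follow a nearly shortest path in $G_h$. By \eqref{t1}, for small $\sigma$ and $h$ the resulting estimate is valid up to time $t_1$. By \eqref{dq}, the right-hand side of \eqref{energy} is at most $C(h+e^{C/h}N^{-1/2})$. The choice $h=4C/\log N$ gives \eqref{loglog}.

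\medskip\noindent\emph{Step 4: the log estimate.} Let $d=d_{\mathcal H}(\overline{D_1},\overline{D_2})\le d_0$. Take any $x$ with $0<\delta_*(x)\le d_0$, and let $\nu=\nabla\dist(x,D_1)$. By (G2), if $r_2$ is small and $d_0\le r_2/6$, the balls $B_{s/2}(x+s\nu)$, $0<s\le r_2$, do not meet $D_1\cup D_2$.

We reach $x+r_2\nu$ from $P_0+\frac{r_2}6\nu(P_0)$ by a bounded number of copies of $\mathcal T$ of size $r_2/6$, along a path of length at most $\ell+Cr_2$. This is possible by (G1) for $D_1$. We continue with the copies of size $s_j/6$ centred at $x+s_j\nu$, where $s_j=(5/6)^jr_2$ and $j\le m$. The total loss of time is at most $L(\ell+Cr_2)$, which is less than $T-t_1$ if $r_2$ is small.

Lemma \ref{chain} gives $|w|\le Cs_m^{-\gamma}N^{-1/2}$ in $B_{s_m/6}(x+s_m\nu)$ for $t\le t_1$, with a fixed $\gamma>0$. By \eqref{dq} and \eqref{gev},
\[
(|\dot w|+|\nabla w|)(x,t)\le C\big(s_m+s_m^{-\gamma-1}N^{-1/2}\big).
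\]
A suitable choice of $m$ makes this at most $CN^{-\eta_0}$, with $\eta_0=1/(2\gamma+4)$. Now use \eqref{energy} with $\phi\equiv1$ and let $h\to0$.
\end{proof}

\section{Proof of Proposition \ref{FVR}}\label{s5}

We first reduce the boundary condition to scalar Dirichlet and Neumann conditions. Below, $O(\cdots)$ denotes a linear combination of the listed quantities with bounded time-independent coefficients. In boundary conditions the coefficients are bounded in $C^1$.

Put $b=(\lambda+\mu)/\mu$. By \eqref{lame} and its divergence,
\begin{equation}\label{up}
\Delta u=-b\nabla p+O(\nabla u,\ddot u),\qquad\Delta p=O(\nabla p,\nabla u,\ddot p,\ddot u).
\end{equation}
The coefficients here are smooth, so these identities can be differentiated. Near a component $\Gamma$ of $\partial D$ define
\[
H=\nu\cdot\partial_\nu u+\frac b2\,\delta\,\partial_\nu p,\qquad Z_1=H+\beta_1p,\qquad Z_2=H+\beta_2p,
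\]
where
\[
(\beta_1,\beta_2)=\Big(-1,\frac b2\Big)\ \text{ if $\Gamma$ is clamped},\qquad
(\beta_1,\beta_2)=\Big(\frac\lambda{2\mu},-\frac12\Big)\ \text{ if $\Gamma$ is traction-free}.
\]
In both cases $|\beta_1-\beta_2|\ge b/2>0$, and $p=(Z_1-Z_2)/(\beta_1-\beta_2)$.

\begin{lem}\label{struct}
Near $\Gamma$, the pair $Z=(Z_1,Z_2)$ satisfies
\[
\Delta Z=\delta\,O(\nabla^2p,\nabla\ddot p)+O(\nabla^2u,\nabla u,\nabla\ddot u,\ddot u).
\]
On $\Gamma$ we have $Z_1=0$ and $\partial_\nu Z_2=O(\nabla u,\ddot u)$. If $\Gamma$ is traction-free, then also
\[
\partial_\nu(u\cdot\nu)=O(p),\qquad\partial_\nu u=O\big(p,\nabla(u\cdot\nu),u\big)\quad\text{on }\Gamma.
\]
\end{lem}

\begin{proof}
By \eqref{up}, up to terms of the stated form,
\[
\Delta(\nu\cdot\partial_\nu u)=-b\,\nu_i\nu_j\partial_{ij}p,\qquad
\Delta\big(\tfrac b2\delta\,\partial_\nu p\big)=b\,\nu_i\nu_j\partial_{ij}p,\qquad\Delta(\beta_kp)=0.
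\]
This proves the first identity. On $\Gamma$ we have $H=\nu\cdot\partial_\nu u$ and $\partial_\nu H=\nu\cdot\partial_\nu^2u+\frac b2\partial_\nu p$.

Suppose that $u=0$ on $\Gamma$. Then $p=\nu\cdot\partial_\nu u$ there, so $Z_1=0$. Moreover $\partial_\nu^2u=\Delta u+O(\nabla u)$ on $\Gamma$. By \eqref{up}, $\partial_\nu H=-\frac b2\partial_\nu p+O(\nabla u,\ddot u)$, which is the condition on $Z_2$.

Suppose that $S\nu=0$ on $\Gamma$. The identity $\nu\cdot S\nu=\lambda p+2\mu\,\nu\cdot\partial_\nu u$ gives $Z_1=0$ and the condition on $u\cdot\nu$. The tangential derivatives of $S\nu$ vanish on $\Gamma$, so
\[
\partial_\nu(\nu\cdot S\nu)=\dv(S\nu)=\rho\,\ddot u\cdot\nu+O(\nabla u).
\]
Hence $\nu\cdot\partial_\nu^2u=-\frac\lambda{2\mu}\partial_\nu p+O(\nabla u,\ddot u)$. It follows that $\partial_\nu H=\frac12\partial_\nu p+O(\nabla u,\ddot u)$, which is the condition on $Z_2$. The last assertion follows from
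\[
S\nu=\lambda p\nu+\mu\partial_\nu u+\mu\nabla(u\cdot\nu)-\mu(\nabla\nu)u.\qedhere
\]
\end{proof}

Next we need a Carleman estimate for the flat Laplacian, valid for all $\tau\ge1$. In $B^+=\{y\in\R^n:|y|<1,\ y_n>0\}$ put $r=|y|$ and $\psi(r)=-\log r+\frac12\sqrt r$. The function $\psi$ is positive and decreasing. Define
\[
\|\phi\|_{m,a}=\sum_{j=0}^m\tau^{m-j}\big\|r^{a+j}e^{\tau\psi}\nabla^j\phi\big\|_{L^2(B^+,\,r^{-2}dy)}.
\]
These norms decrease as $a$ increases, and
\begin{equation}\label{rules}
\|\nabla\phi\|_{m-1,a+1}\le\|\phi\|_{m,a},\qquad\|\phi\|_{m-1,a}\le\tau^{-1}\|\phi\|_{m,a}.
\end{equation}

\begin{lem}\label{carl}
Let $\tau\ge1$ and $-\frac12\le a\le\frac14$. Let $\phi\in H^2(B^+)$ and $g\in H^1(B^+)$ vanish near $0$ and for $r\ge\frac12$. Assume that on $\{y_n=0\}$ either $\partial_n\phi=g$, or $\phi=0$; in the second case take $g=0$. Then, with $C=C(n)$,
\[
\|\phi\|_{2,a+1/4}\le C\tau^{1/2}\big(\|\Delta\phi\|_{0,a+2}+\|g\|_{1,a+1}\big).
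\]
\end{lem}

\begin{proof}
Let first $g=0$. By even or odd reflection, $\phi$ becomes an $H^2$ function with compact support in the punctured unit ball. Write $r=e^{-s}$ and $\phi=r^{1-n/2}\varphi$. On each spherical harmonic, $r^{1+n/2}\Delta\phi=(\partial_s+m)(\partial_s-m)\varphi$ for some $m\ge0$.

For a real function $\Theta(s)$ and a compactly supported $\xi(s)$, an integration by parts gives
\[
\int e^{2\Theta}|\xi'\pm m\xi|^2\,ds\ge\int\big((\Theta'\mp m)^2+\Theta''\big)e^{2\Theta}|\xi|^2\,ds .
\]
Use this first with the upper sign, $\xi=\varphi'-m\varphi$ and $\Theta=\tau\psi-as$, for which $\Theta''=\frac\tau8r^{1/2}$. Then use it with the lower sign, $\xi=\varphi$ and $\Theta=\tau\psi-(a+\frac14)s$, for which $\Theta'\ge\tau/4$ and $\Theta''\ge0$. Summing over the harmonics we obtain
\[
\tau^{3/2}\|\phi\|_{0,a+1/4}\le C\|\Delta\phi\|_{0,a+2}.
\]
The $j$-th derivatives of the weight are bounded by $C(\tau/r)^j$ times the weight, for $j\le2$. So the usual integrations by parts give
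\[
\|\phi\|_{2,a+1/4}\le C\big(\|\Delta\phi\|_{0,a+9/4}+\tau^2\|\phi\|_{0,a+1/4}\big),
\]
and the case $g=0$ follows.

In general we subtract a lifting of $g$. By the trace theorem and scaling, for $G\in H^1(\R^n_+)$ and $\kappa>0$ there is $V$ with $\partial_nV=G$ on $\{y_n=0\}$ and
\[
\sum_{j\le2}\kappa^{2-j}\|\nabla^jV\|_{L^2}\le C\big(\kappa\|G\|_{L^2}+\|\nabla G\|_{L^2}\big).
\]
Take a radial partition of unity $\{\chi_i\}$, with $\chi_i$ supported where $r\approx2^{-i}$. Take similar radial cutoffs $\tilde\chi_i$, supported in $r<1$ and equal to $1$ on the support of $\chi_ig$. Let $V_i$ be the lifting of $\chi_ie^{\tau\psi}g$ with $\kappa=2^i\tau$, and put $\phi_0=e^{-\tau\psi}\sum_i\tilde\chi_iV_i$. Radial functions have zero normal derivative on $\{y_n=0\}$, so $\partial_n\phi_0=g$ there. Moreover $\|\phi_0\|_{2,a}\le C\|g\|_{1,a+1}$. It remains to apply the first part of the proof to $\phi-\phi_0$.
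\end{proof}

\begin{proof}[Proof of Proposition \ref{FVR}]
\emph{Step 1: rescaling.} Let $\Psi$ be the boundary normal coordinates at $x_0$, with $\Psi(0)=x_0$, $\Psi'(0)$ orthogonal and $\delta(\Psi(y))=y_n$. For small $R$ and $y\in B^+$ put
\[
v=(v_1,\dots,v_n)=u(\Psi(Ry)),\qquad v_0=(u\cdot\nu)(\Psi(Ry)),\qquad z=R\,Z(\Psi(Ry)).
\]
In these variables $R\partial_\nu=\partial_n$, $\delta\le Rr$, and $R^2\Delta_x=\Delta+R\,O(r\nabla^2,\nabla)$. Recall that $p$ is a combination of $Z_1$ and $Z_2$ with smooth coefficients. By \eqref{up} and Lemma \ref{struct}, for $i=0,\dots,n$,
\begin{align*}
|\Delta z|&\le CR\big(r|\nabla^2z|+|\nabla z|+|z|+|\nabla^2v|+|\nabla v|\big)\\
&\qquad+CR^2\big(r|\nabla\ddot z|+|\ddot z|+|\nabla\ddot v|+|\ddot v|\big),\\
|\Delta v_i|&\le C\big(|\nabla z|+|z|\big)+CR\big(r|\nabla^2v_i|+|\nabla v|+|v|\big)+CR^2|\ddot v| .
\end{align*}
On $\{y_n=0\}$ we have
\[
z_1=0,\qquad\partial_nz_2=R\,O(\nabla v)+R^2O(\ddot v),
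\]
and either $v=0$ and $v_0=0$, or
\[
\partial_nv_0=O(z),\qquad\partial_nv=O(z,\nabla v_0)+R\,O(v).
\]

\medskip\noindent\emph{Step 2: an estimate at fixed time.} Let $0<\sigma<1/128$. Let $\zeta$ be a radial cutoff, equal to $1$ for $2\sigma\le r\le\frac14$ and supported in $\sigma\le r\le\frac12$, with $|\nabla^j\zeta|\le Cr^{-j}$ for $j\le2$. At a fixed time $t\le t_1$ put
\[
X_\tau(u)=\|\zeta z\|_{2,1/2}+\|\zeta v\|_{2,0},\qquad
Q_\tau(u)=\|\zeta\ddot z\|_{1,9/4}+\|\zeta\ddot v\|_{1,5/4}.
\]
Apply Lemma \ref{carl} to $\zeta z$, $\zeta v_0$ and $\zeta v$, with $a=\frac14$, $-\frac12$ and $-\frac14$ respectively. Write $X=X_\tau(u)$ and $Q=Q_\tau(u)$. By Step 1 and \eqref{rules},
\begin{align*}
\|\zeta z\|_{2,1/2}&\le C\tau^{1/2}(RX+R^2Q)+\mathcal E,\\
\|\zeta v_0\|_{2,-1/4}&\le C\tau^{1/2}R\|\zeta v_0\|_{2,-1/4}+C\tau^{-1/2}\big(\|\zeta z\|_{2,1/2}+RX+R^2Q\big)+\mathcal E,\\
\|\zeta v\|_{2,0}&\le C\tau^{1/2}\big(\|\zeta v_0\|_{2,-1/4}+RX\big)+C\tau^{-1/2}\big(\|\zeta z\|_{2,1/2}+R^2Q\big)+\mathcal E .
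\end{align*}
Here $\mathcal E$ collects the terms containing derivatives of $\zeta$. They are supported where $\sigma\le r\le2\sigma$ or $\frac14\le r\le\frac12$. Substitute the first inequality into the second, and both into the third. If $\tau^{1/2}R$ is small, the terms with this factor are absorbed, and we get
\begin{equation}\label{fixed}
X_\tau(u)\le C\tau^{1/2}R^2Q_\tau(u)+C\tau^2\Big(e^{\tau\psi(1/4)}\mathcal M(u)+\sigma^{-C}e^{\tau\psi(\sigma)}\mathcal M_\sigma(u)\Big).
\end{equation}
In this formula $\mathcal M(u)$ is the $C^4$ norm of $(u,\ddot u)(\cdot,t)$ in $\Omega_D$, and $\mathcal M_\sigma(u)$ is the same norm in $E_\sigma=B_{4R\sigma}(x_0)\setminus\overline D$.

Since $e^\psi\le C/r$, for $\tau\ge2$ we have
\begin{equation}\label{shift}
Q_\tau(u)\le C\tau^{-1}X_{\tau-1}(\ddot u).
\end{equation}
For $\tau=1$ the worst weight in $Q_1^2$ is $r^{-3/2}$, which is integrable because $n\ge2$. Hence
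\begin{equation}\label{last}
Q_1(u)\le C\mathcal M(u),\quad\text{uniformly in }\sigma .
\end{equation}

\medskip\noindent\emph{Step 3: iteration over time derivatives.} Let $k=\lceil R^{-8/7}\rceil$. Then $k^{1/2}R$ is small for small $R$, so \eqref{fixed} holds for $1\le\tau\le k$. Every time derivative of $u$ satisfies the same equation and the same boundary condition on $\partial D$. Put
\[
X_j=X_{k-j}(\partial_t^{2j}u),\quad0\le j<k,\qquad X_k=0 .
\]
By \eqref{gev}, $\mathcal M(\partial_t^{2j}u)\le C^{j+1}(2j)!^{11/10}\le C^{j+1}k^{11j/5}$ for $j\le k$. By \eqref{interp} and \eqref{gev}, $\mathcal M_\sigma(\partial_t^{2j}u)\le C'\sigma^{-C'}\|u\|_{E_\sigma,t_1}^{\gamma}$ for $j\le k$. Here and below $C'$ and $\gamma>0$ may depend on $R$ and $k$, while $C$ does not. From \eqref{fixed}--\eqref{last} we obtain, for $0\le j<k$,
\[
X_j\le\frac{CR^2}{\sqrt{k-j}}\,X_{j+1}+C^{j+1}k^{2+11j/5}e^{k\psi(1/4)}+C'\sigma^{-C'}\|u\|_{E_\sigma,t_1}^{\gamma}.
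\]
Since $k(k-1)\cdots(k-j+1)\ge(k/e)^j$, iteration gives
\[
X_0\le Ck^2e^{k\psi(1/4)}\sum_{j<k}\big(CR^2k^{17/10}\big)^j+C'\sigma^{-C'}\|u\|_{E_\sigma,t_1}^{\gamma}.
\]
Now $R^2k^{17/10}\le CR^{2/35}$. So the sum is at most $2$ when $R$ is small.

\medskip\noindent\emph{Step 4: conclusion.} Take $R=16\Lambda^{-m}r_1$ and let $B^*=B_{R/32}(x_0+\frac R{16}\nu)$. For small $R$ this ball corresponds to a subset of $\{\frac1{64}<r<\frac18\}$, where $\zeta=1$ and $\psi\ge\psi(1/8)$. Hence $e^{k\psi(1/8)}\|u(\cdot,t)\|_{L^2(B^*)}\le CX_0$. Take the supremum over $t\le t_1$ and use Proposition \ref{LPS}(b). With $c=\psi(1/8)-\psi(1/4)>0$ we find
\[
\exp\big(-CR^{-11/10}\big)\le\|u\|_{B^*,t_1}\le Ck^2e^{-ck}+C'\sigma^{-C'}\|u\|_{E_\sigma,t_1}^{\gamma}.
\]
Since $k=\lceil R^{-8/7}\rceil$ and $8/7>11/10$, we can fix $m$, depending only on the a priori data, so large that the first term on the right is at most half of the left-hand side. This fixes $R$, $k$, $C'$ and $\gamma$. We conclude that
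\[
\|u\|_{B_{4R\sigma}(x_0)\setminus\overline D,\,t_1}\ge c\,\sigma^{C'/\gamma}\qquad\text{for all }0<\sigma<1/128 .
\]
This is the assertion for small radii. The remaining radii follow by monotonicity.
\end{proof}

\end{document}
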